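\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\PAb}{\mathbf{PAb}}
\newcommand{\Lie}{\mathbf{LiePAb}}
\newcommand{\proLie}{\mathbf{proLiePAb}}
\newcommand{\Ext}{\mathrm{Ext}}

\begin{document}

\title{Elementary homological algebra of pro-Lie Polish abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22A05, 20K35; Secondary 18G05, 18G20, 54H11}
\keywords{Polish group, pro-Lie group, extension, invariant mean, projective object, injective object}

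\begin{abstract}
In this paper, we give a short proof of the theorem of Casarosa, Codenotti, and Lupini on the category of pro-Lie Polish abelian groups. It states that this category is thick in the category of Polish abelian groups, has homological dimension $1$, and has enough projectives but too few injectives. We also recover the full classification of its projective and injective objects. The proof rests on one lemma, obtained by averaging an arbitrary section over a small subgroup. It needs no selection theorem, no Borel cocycles, and no structure theory of pro-Lie groups.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we derive the homological properties of pro-Lie Polish abelian groups directly from those of abelian Lie groups. A Polish abelian group is \emph{pro-Lie} when it has arbitrarily small closed subgroups with Lie quotient. Locally compact and non-Archimedean Polish abelian groups are examples. The general theory of pro-Lie groups is due to Hofmann and Morris \cite{HM}.

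For locally compact abelian groups, the projective and injective objects were found by Moskowitz \cite{Mos}, and the vanishing of $\Ext^n$ for $n\geq 2$ is due to Fulp and Griffith \cite{FG}. Casarosa, Codenotti, and Lupini \cite{CCL} obtained the corresponding picture for the category $\proLie$ of pro-Lie Polish abelian groups. Their main result says that $\proLie$ is a thick subcategory of the category $\PAb$ of Polish abelian groups, the new point being closure under extensions. It identifies the projectives as the groups $\Z^\alpha\oplus(\Z^{(\omega)})^\beta\oplus\R^\gamma$ and the injectives as the groups $\R^\alpha\oplus\T^\beta$. Finally, it says that there are enough projectives, that there are not enough injectives, and that the homological dimension is $1$. See \cite{Lup25,Lup26} for later work using this category.

In \cite[Section 3.3]{CCL}, closure under extensions is reached through ten lemmas, which treat locally compact groups, products of countable groups, and non-Archimedean groups in turn. They depend on a continuous selection theorem and on structure and splitting theorems from \cite{HM}. The remaining assertions \cite[Sections 3.4 and 3.5]{CCL} also use a type decomposition, exact sequences of groups of cocycles, the Fulp--Griffith theorem, and the classification of path-connected compact metrizable abelian groups.

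We prove all of these assertions (Theorems \ref{Theorem:thick}, \ref{Theorem:dimension}, \ref{Theorem:projective}, and \ref{Theorem:injective}) without those tools. Suppose that $A\to B\to C$ is an extension with $A$ and $C$ pro-Lie. Lemma \ref{Lemma:key} produces arbitrarily small closed subgroups $M$ of $B$ such that $B/M$ is Lie and $A+M$ is closed. The first property is closure under extensions. The second makes the extension a limit of extensions of Lie groups, and so reduces the lifting and extension of morphisms to the Lie case. Our only inputs are basic facts about Polish groups and abelian Lie groups, and the existence of invariant means on abelian groups.

The averaging in Lemma \ref{Lemma:key} is a classical device. It is Sz\'ekelyhidi's proof \cite{Sze} of Hyers' stability theorem \cite{Hye}, and the usual proof that amenable groups have trivial bounded cohomology \cite[Theorem 3.6]{Fri}. That vanishing is already used in \cite{CCL}, together with a local logarithm, to split extensions with kernel $\R$ or $\T$ over a product of countable groups. Related results for products of locally compact or locally precompact groups are due to Cabello S\'anchez \cite{Cab} and to Bello, Chasco, Dom\'inguez, and Tkachenko \cite{BCDT}, who also study extensions by passing to quotients by small subgroups. The saving here comes from not looking for a splitting. We only need a homomorphism with small \emph{image}, since we then take the closure of that image. Its continuity is irrelevant, so neither a regular section nor any information on its domain is required.

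The arguments with towers that follow the lemma are of a standard kind. The description of $\proLie$ by towers of Lie groups appears in \cite{Lup25}. It is remarked in \cite{CL} that the property of being hereditary with enough projectives passes to categories of towers. This concerns towers only, and does not address extensions inside $\PAb$. Other borrowed steps are credited where they occur. We do not revisit the type decomposition or the Polish cover on $\Ext$, which are further topics of \cite{CCL}.

Three sections follow. Section \ref{Section:background} fixes terminology and collects the background. Section \ref{Section:main} contains the proof of the main result. In Section \ref{Section:thick} we apply the same method to non-Archimedean groups, topological torsion groups, and topological $p$-groups.

\section{Background on Polish and Lie groups}\label{Section:background}

\subsection{Polish abelian groups}

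All groups are abelian, and a \emph{morphism} is a continuous homomorphism. We write $\Z^{(\omega)}$ for the discrete free abelian group of countably infinite rank. Closed subgroups, quotients by closed subgroups, and countable products of Polish groups are Polish. A surjective morphism of Polish groups is open \cite[Corollary 2.3.4]{Gao}, so its target is a quotient of its source. We use this without further mention.

The category $\PAb$ is quasi-abelian \cite{Lup22}. Its short exact sequences $A\to B\to C$ are those where $A$ is a closed subgroup of $B$ and $C=B/A$. A full subcategory is \emph{thick} if it is closed under closed subgroups, quotients, and extensions. It then has the same finite limits and colimits as $\PAb$, and is again quasi-abelian.

In a thick subcategory, $P$ is \emph{projective} if morphisms from $P$ lift along surjective morphisms, and $I$ is \emph{injective} if morphisms to $I$ extend from closed subgroups. There are \emph{enough projectives} if each object is a quotient of a projective, and \emph{enough injectives} if each object is a closed subgroup of an injective. The group $\Ext(C,A)=\Ext^1(C,A)$ classifies short exact sequences $A\to B\to C$. The \emph{homological dimension} is the least $d$ such that $\Ext^n=0$ for all $n>d$. As usual, $\Ext^n$ can be computed from projective or injective resolutions when these exist; see \cite{Buh}.

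A \emph{tower} is an inverse sequence $(G_k)$ of Polish groups. It \emph{splits} if each bonding map has a morphism as a right inverse. In this case
\[
\lim\nolimits_k G_k\cong G_0\times\prod\nolimits_k\ker(G_{k+1}\to G_k).
\]

\subsection{Abelian Lie groups}

By a \emph{Lie group} we mean a group $\R^n\oplus\T^m\oplus D$ with $n,m$ finite and $D$ countable and discrete. These form the category $\Lie$. We need the following classical facts.

\begin{enumerate}[label=(L\arabic*)]
\item\label{L:exp} The Lie algebra $V$ of a Lie group $L$ is a finite-dimensional real vector space. The morphism $\exp:V\to L$ is a covering map onto the identity component, which is open. A morphism of Lie groups induces a linear map of Lie algebras that commutes with $\exp$, and is surjective if the morphism is.

\item\label{L:thick} A Polish group is Lie if and only if it is locally compact and has a zero neighborhood containing no nonzero subgroup \cite[Theorem 2.4]{Mos}. The category $\Lie$ is thick in $\PAb$. (Both properties pass to extensions; for local compactness see \cite[Theorem 5.25]{HR}.)

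\item\label{L:proj} The projectives of $\Lie$, which we call \emph{projective Lie groups}, are the groups $\R^n\oplus F$ with $F$ countable and free; see \cite[Theorem 3.3]{Mos}. Every Lie group is a quotient of one. A closed subgroup $H$ of $\R^n\oplus F$ is again a projective Lie group, since $H\cap\R^n\cong\R^a\oplus\Z^b$ is open in $H$ with free quotient.

\item\label{L:inj} The connected Lie groups $\R^n\oplus\T^m$ are injective in $\Lie$ \cite[Theorem 3.2]{Mos}.
\end{enumerate}

\subsection{Pro-Lie groups}

A closed subgroup $N$ of a Polish group $G$ is \emph{co-Lie} if $G/N$ is Lie, and $\cN(G)$ is the set of such subgroups, ordered by reverse inclusion. A \emph{pro-Lie group} is a Polish group in which each zero neighborhood contains a co-Lie subgroup. A \emph{vanishing sequence} is a chain $G=N_0\supseteq N_1\supseteq\cdots$ in $\cN(G)$ such that each zero neighborhood contains some $N_k$. By completeness, one then has $G\cong\lim_k G/N_k$. In a countable product of Lie groups, the \emph{tails} $\{x: x_i=0\text{ for } i<k\}$ form a vanishing sequence.

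By \ref{L:thick}, a morphism to a Lie group is zero on all sufficiently small subgroups. In particular, a co-Lie subgroup contains all sufficiently small subgroups. Hence vanishing sequences are cofinal in $\cN(G)$, and one can choose $N_1,N_2,\ldots$ from any family of co-Lie subgroups that has arbitrarily small members.

The next lemma is due to Hofmann and Morris \cite[Chapters 3 and 4]{HM} and is quoted in \cite{CCL}. For completeness we include a proof, along the lines of \cite{Glo}.

\begin{lemma}\label{Lemma:sub}
If $A$ is a closed subgroup of a pro-Lie group $B$, then $A$ and $B/A$ are pro-Lie.
\end{lemma}

\begin{proof}
Fix a vanishing sequence $(N_k)$ for $B$. The closures of the images of the $N_k$ form a vanishing sequence for $B/A$, since quotients of $B/N_k$ are Lie.

Let $A_k$ be the closure of the image of $A$ in $B/N_k$, and let $V_k$ be its Lie algebra. As $A$ is closed, $A=\lim_k A_k$. As $m$ grows, the images of $V_m\to V_k$ stabilize at a subspace $W_k$, and the maps $W_{k+1}\to W_k$ are onto. Fix $k$. Composing linear right inverses of these maps and exponentiating, we get a morphism $\sigma:W_k\to A$ that lifts $\exp:W_k\to A_k$. Choose $m\geq k$ such that $V_m$ has image $W_k$. The preimage in $A$ of $\exp(V_m)\subseteq A_m$ is open and contained in $\sigma(W_k)+(A\cap N_k)$. Thus $W_k$ maps onto an open subgroup of $A/(A\cap N_k)$, which is therefore Lie. So $(A\cap N_k)$ is a vanishing sequence for $A$.
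\end{proof}

\section{The category of pro-Lie Polish abelian groups}\label{Section:main}

\subsection{Extensions}

Our first aim is the following theorem.

\begin{theorem}\label{Theorem:thick}
Given a short exact sequence $A\to B\to C$ in $\PAb$, the group $B$ is pro-Lie exactly when both $A$ and $C$ are. Thus $\proLie$ is thick in $\PAb$.
\end{theorem}

Recall that every abelian group $N$ has an \emph{invariant mean} \cite[Theorem 17.5]{HR}. This is a positive, translation-invariant linear functional on the space of all bounded functions $N\to\R$ that sends the constant $1$ to $1$. We apply it coordinatewise to bounded functions $N\to\R^d$. If such a function has values in a closed Euclidean ball, then its mean lies in that ball, as one sees by pairing with unit vectors.

\begin{lemma}\label{Lemma:key}
Suppose that $A\to B\overset{\pi}{\to}C$ is short exact in $\PAb$, with $A$ and $C$ pro-Lie. Then every zero neighborhood $U$ of $B$ contains a co-Lie subgroup $M$ of $B$ such that $A+M$ is closed.
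\end{lemma}

\begin{proof}
We first reduce to the case when $A$ is Lie. Choose a zero neighborhood $U'$ with $U'+U'\subseteq U$, and $K\in\cN(A)$ contained in $U'$. The image of $U'$ in $B/K$ is a zero neighborhood whose preimage lies in $U$. It thus suffices to treat $A/K\to B/K\to C$ and take the preimage of the resulting subgroup.

Suppose then that $A$ is Lie, with exponential map $\exp:\R^d\to A$. We can assume that $U$ is closed. Choose a zero neighborhood $U_1$ of $B$ with $U_1+U_1\subseteq U$. Let $Q\subseteq\R^d$ be a closed ball of positive radius about $0$ such that $\exp(Q)\subseteq U_1$ and $\exp$ is injective on $Q+Q$. (If $d=0$, then $Q=\{0\}$.) Since $\exp(Q)$ is a zero neighborhood of $A$, there is a zero neighborhood $W\subseteq U_1$ of $B$ with
\[
(W+W-W)\cap A\subseteq\exp(Q).
\]
As $\pi$ is open, $\pi(W)$ contains some $N\in\cN(C)$. Let $s:N\to W$ be any function with $\pi(s(x))=x$, and define $c:N\times N\to Q$ by
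\[
\exp c(x,y)=s(x)+s(y)-s(x+y).
\]
For $x,y,z\in N$ we have
\[
c(x,y)+c(x+y,z)=c(x,y+z)+c(y,z),
\]
because both sides lie in $Q+Q$ and have exponential $s(x)+s(y)+s(z)-s(x+y+z)$. Fix an invariant mean on $N$, and let $t(x)\in Q$ be the mean of $z\mapsto c(x,z)$. Averaging the identity over $z$ gives
\[
c(x,y)+t(x+y)=t(x)+t(y).
\]
Therefore $h(x):=s(x)-\exp t(x)$ defines a homomorphism of abstract groups $h:N\to B$. It satisfies $\pi(h(x))=x$ and $h(N)\subseteq W+\exp(Q)\subseteq U$.

Let $M$ be the closure of $h(N)$. Since $U$ and $N$ are closed, $M\subseteq U$ and $\pi(M)=N$. Hence $A+M=\pi^{-1}(N)$ is closed, and we have a short exact sequence
\[
(A+M)/M\to B/M\to C/N
\]
in $\PAb$. The first term is a quotient of $A$, so both outer terms are Lie. By \ref{L:thick}, so is $B/M$.
\end{proof}

Lemmas \ref{Lemma:sub} and \ref{Lemma:key} together prove Theorem \ref{Theorem:thick}. We record one more consequence.

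\begin{corollary}\label{Corollary:factor}
Let $A$ be a closed subgroup of a pro-Lie group $B$, and let $f:A\to L$ be a morphism to a Lie group. There is $M\in\cN(B)$ such that $A+M$ is closed and $f$ factors through a morphism $(A+M)/M\to L$.
\end{corollary}

\begin{proof}
By Lemma \ref{Lemma:sub}, Lemma \ref{Lemma:key} applies to $A\to B\to B/A$. Take $M$ so small that $f$ is zero on $A\cap M$. This is the kernel of the surjective morphism of Polish groups $A\to(A+M)/M$.
\end{proof}

\subsection{Projective and injective objects}

We now classify the projectives and the injectives of $\proLie$, on the way to the next theorem.

\begin{theorem}\label{Theorem:dimension}
The category $\proLie$ has enough projectives, does not have enough injectives, and has homological dimension $1$.
\end{theorem}

\begin{lemma}\label{Lemma:projective}
Suppose that $G$ is pro-Lie, and that the subgroups $N$ for which $G/N$ is a projective Lie group are cofinal in $\cN(G)$. Then every closed subgroup $P$ of $G$ is projective in $\proLie$. This applies in particular when $G$ is a countable product of projective Lie groups.
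\end{lemma}

\begin{proof}
Consider first a morphism from $P$ to a Lie group. By Corollary \ref{Corollary:factor}, it factors through $(P+M)/M$ for some $M\in\cN(G)$ with $P+M$ closed. Choose $N\subseteq M$ such that $G/N$ is a projective Lie group. Then $\overline{P+N}\subseteq P+M$, so the morphism factors through $\overline{P+N}/N$, which is a projective Lie group by \ref{L:proj}. Consequently, \emph{morphisms from $P$ lift along surjective morphisms of Lie groups}.

Now let $\pi:B\to C$ be a surjective morphism of pro-Lie groups with kernel $A$, and let $f:P\to C$ be a morphism. By Lemmas \ref{Lemma:sub} and \ref{Lemma:key}, $B$ has a vanishing sequence $(M_k)$ with each $A+M_k$ closed. The subgroups $\pi(M_k)$ are then closed, and form a vanishing sequence for $C$. Put $B_k=B/M_k$ and $C_k=C/\pi(M_k)$, and let $f_k:P\to C_k$ be induced by $f$. The morphism of Lie groups
\[
B_{k+1}\to B_k\times_{C_k}C_{k+1}
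\]
is surjective. Indeed, if $(b,c)\in B\times C$ represents an element of the target, then $c-\pi(b)=\pi(m)$ for some $m\in M_k$, and $b+m$ represents a preimage.

Start with the zero map $g_0:P\to B_0=0$. Given a lift $g_k:P\to B_k$ of $f_k$, use the first paragraph to lift $(g_k,f_{k+1})$ to a morphism $g_{k+1}:P\to B_{k+1}$. The $g_k$ define a morphism $g:P\to\lim_kB_k=B$ with $\pi g=f$.
\end{proof}

\begin{remark}
The closure in the first paragraph is needed. For example, the graph of a surjective homomorphism $\Z^{(\omega)}\to\mathbb{Q}$ is a closed subgroup of $\Z^{(\omega)}\oplus\R$, and its image in $\R$ is neither closed nor free.
\end{remark}

\begin{lemma}\label{Lemma:cover}
Every pro-Lie group $G$ is a quotient of a countable product of projective Lie groups.
\end{lemma}

\begin{proof}
Let $(N_k)$ be a vanishing sequence for $G$. Choose a projective Lie group $P_k$ with a surjective morphism onto the Lie group $N_k/N_{k+1}$. By Lemmas \ref{Lemma:sub} and \ref{Lemma:projective}, it lifts to a morphism $q_k:P_k\to N_k$. Since $(N_k)$ is vanishing, the series $q(x)=\sum_kq_k(x_k)$ converges uniformly and defines a morphism $q:\prod_kP_k\to G$. Given $g\in G$, choose $x_k\in P_k$ recursively so that $g-\sum_{i\leq k}q_i(x_i)\in N_{k+1}$. Then $q(x)=g$.
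\end{proof}

\begin{theorem}\label{Theorem:projective}
For a pro-Lie group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is a projective object of $\proLie$;
\item $G\cong\Z^\alpha\oplus(\Z^{(\omega)})^\beta\oplus\R^\gamma$ with $\alpha,\beta,\gamma\leq\omega$;
\item the subgroups $N$ for which $G/N$ is a projective Lie group are cofinal in $\cN(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(2)$\Rightarrow$(3) Write $G$ as a countable product of projective Lie groups and take the tails.

(3)$\Rightarrow$(1) Apply Lemma \ref{Lemma:projective} with $P=G$.

(1)$\Rightarrow$(2) By Lemma \ref{Lemma:cover}, we can identify $G$ with the image of an idempotent endomorphism $e$ of $V\oplus D$. Here $V=\R^\delta$ with $\delta\leq\omega$, and $D$ is a countable product of countable free groups. Since $V$ is the identity component, $e$ restricts to an idempotent of $V$, linear by continuity, and induces an idempotent $\bar e$ of $D$. Idempotents have closed images, so the projection to $D$ gives a short exact sequence
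\[
e(V)\to G\to\bar e(D).
\]
It splits, because $\bar e(D)$ is projective by Lemma \ref{Lemma:projective}.

We finish as in \cite{CCL}. A closed subgroup of a countable product is the limit of its projections to the initial finite subproducts. For $e(V)$ these are finite-dimensional vector spaces, and for $\bar e(D)$ they are countable free groups. Both towers have surjective bonding maps, and hence split. Thus $G$ is a countable product of copies of $\R$ and of countable free groups. Separating the free factors of finite and of infinite rank gives (2).
\end{proof}

In the next proof, (4)$\Rightarrow$(3) is the argument of \cite{CCL} made explicit. The last paragraph reproves the description of the quotients of $\R^\omega$ due to Brown, Higgins, and Morris \cite{BHM}.

\begin{theorem}\label{Theorem:injective}
For a pro-Lie group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is an injective object of $\proLie$;
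\item $G\cong\R^\alpha\oplus\T^\beta$ with $\alpha,\beta\leq\omega$;
\item $G$ is path-connected;
\item $\Ext(\T,G)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(2)$\Rightarrow$(1) Working in each coordinate, we can assume that $G$ is $\R$ or $\T$. Let $A$ be a closed subgroup of a pro-Lie group $B$. By Corollary \ref{Corollary:factor}, a morphism $A\to G$ factors through the closed subgroup $(A+M)/M$ of a Lie quotient $B/M$. By \ref{L:inj} it extends to $B/M$, and we compose with $B\to B/M$.

(1)$\Rightarrow$(4) A short exact sequence with injective first term splits.

(4)$\Rightarrow$(3) Fix $g\in G$, and let $X$ be the quotient of $G\oplus\R$ by the closed subgroup $\{(ng,-n):n\in\Z\}$. The short exact sequence $G\to X\to\T$ splits, so there is a morphism $r:X\to G$ with $r([x,0])=x$ for $x\in G$. Since $[0,1]=[g,0]$ in $X$, the path $u\mapsto r([0,u])$ joins $0$ to $g$.

(3)$\Rightarrow$(2) Let $(N_k)$ be a vanishing sequence for $G$, and let $V_k$ be the Lie algebra of $G/N_k$. By \ref{L:exp} the tower $(V_k)$ splits, so $\lim_kV_k\cong\R^\delta$ for some $\delta\leq\omega$. The exponential maps define a morphism $\lim_kV_k\to G$, and we claim that it is onto. A path from $0$ to $g$ projects to a path in each $G/N_k$, which lifts uniquely to a path in $V_k$ starting at $0$. By uniqueness the lifts are compatible, and their endpoints give a preimage of $g$.

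We thus have a surjective morphism $\R^\omega\to G$. Let $H_k$ be the closure of the image of the $k$-th tail. Then $H_k$ is connected, $G/H_k$ is a quotient of $\R^k$, and $(H_k)$ is a vanishing sequence for $G$. The kernel $H_k/H_{k+1}$ of $G/H_{k+1}\to G/H_k$ is a connected Lie group, so the tower $(G/H_k)$ splits by \ref{L:inj}. Hence $G\cong\prod_kH_k/H_{k+1}$ is a countable product of copies of $\R$ and $\T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem:dimension}]
By Lemma \ref{Lemma:cover}, every pro-Lie group $G$ fits in a short exact sequence $P'\to P\to G$ where $P$ is a countable product of projective Lie groups. Both $P$ and $P'$ are projective by Lemma \ref{Lemma:projective}. So there are enough projectives, and $\Ext^n=0$ for $n\geq2$. As $\Z\to\R\to\T$ does not split, the homological dimension is exactly $1$.

Suppose that a discrete group $D$ is a closed subgroup of an injective object $I$. Apply Lemma \ref{Lemma:key} with a zero neighborhood that meets $D$ only in $0$. This embeds $D$ as a closed discrete subgroup of a Lie group $I/M$, which is connected by Theorem \ref{Theorem:injective}. The preimage of $D$ in the Lie algebra of $I/M$ is discrete, hence finitely generated, and it maps onto $D$. So $D$ is finitely generated. In particular, $\Z^{(\omega)}$ is not a closed subgroup of any injective object.
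\end{proof}

\section{Thick categories of non-Archimedean groups}\label{Section:thick}

We close by recovering the descriptions of injective objects in three subcategories from \cite[Section 4]{CCL}. The criteria in terms of $\Ext$ given there are not considered here.

Let $\cK$ be the class of countable groups, of countable torsion groups, or of countable $p$-groups for a prime $p$. Let $\PAb_\cK$ consist of the Polish groups $G$ having arbitrarily small open subgroups $N$ with $G/N\in\cK$. These are, respectively, the non-Archimedean, the topological torsion, and the pro-$p$ Polish abelian groups of \cite{CCL}. Every Lie quotient of such a group is discrete and belongs to $\cK$.

\begin{theorem}
The category $\PAb_\cK$ is thick in $\PAb$, has enough injectives, and has homological dimension $1$. Its injectives are the countable products of divisible groups in $\cK$. When $\cK$ is the class of all countable groups, it also has enough projectives, and these are the groups $\Z^\alpha\oplus(\Z^{(\omega)})^\beta$ with $\alpha,\beta\leq\omega$.
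\end{theorem}

\begin{proof}
Closure under closed subgroups, quotients, and countable products is clear. Closure under extensions follows from Lemma \ref{Lemma:key}, since $(A+M)/M$ and $B/(A+M)$ are Lie quotients of $A$ and $C$.

Let $D\in\cK$ be divisible, and let $A$ be a closed subgroup of $B\in\PAb_\cK$. A morphism $A\to D$ is zero on $A\cap M$ for some open subgroup $M$ of $B$. By divisibility it extends from $(A+M)/M$ to the discrete group $B/M$. Thus countable products of divisible groups in $\cK$ are injective. Each object $G=\lim_kG/N_k$ is a closed subgroup of such a product $I$, namely the product of the divisible hulls of the groups $G/N_k$.

Any quotient $H$ of $I$ is again such a product. Indeed, the images $H_k$ of the tails of $I$ form a vanishing sequence of divisible open subgroups, so the tower $(H/H_k)$ splits and $H\cong\prod_kH_k/H_{k+1}$. If $G$ is injective, then it is a direct summand of $I$, so it has the stated form. For arbitrary $G$, the sequence $G\to I\to I/G$ is an injective resolution. Since $\Z/p\to\Z/p^2\to\Z/p$ does not split, the homological dimension is $1$.

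Finally, if $G$ is non-Archimedean, the groups $P_k$ in Lemma \ref{Lemma:cover} can be taken discrete. This gives enough projectives. It also shows that a projective non-Archimedean group is a direct summand of $\prod_kP_k$, hence projective in $\proLie$. The last assertion now follows from Theorem \ref{Theorem:projective}.
\end{proof}

\end{document}
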